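# Contracting for Experimentation with Inconclusive Findings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal pays an agent with limited liability to pursue a breakthrough that may be impossible. While working, he privately observes a Brownian signal and recurring, inconclusive good news. He can hide this evidence, invent it, or shirk and simulate it. I show that, without discounting, a fixed prize with no reports and no deadline is optimal among all mechanisms. With several researchers, it is optimal to pass the project from one to the next, offering each a fixed prize. Both results follow from a bound on an agent's rent in terms of the most pessimistic belief he has held so far. For every discount rate, I construct a contract that attains this bound when the evidence is contractible. It abandons the project when the odds against it reach the geometric mean of the prior odds and the efficient cutoff. Privacy is costly exactly when there is both discounting and inconclusive evidence. Even then, a fixed prize earns more than 85 percent of the optimum.

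## 1 Introduction

Interim evidence in research rarely settles anything. A laboratory searching for a vaccine collects assay after assay, and its confidence rises and falls many times before it succeeds or gives up. The sponsor sees neither the assays nor the effort behind them. She could request reports and use them to adjust bonuses, wages and deadlines. With several laboratories, she could check one report against another. What does she lose by simply announcing a prize?

Li (2026) shows that reports are unnecessary when there is one agent and a single finding that proves the project good. A bonus that depends only on the date is then optimal. That paper leaves open the characterization with inconclusive findings, and it proposes competition among researchers as a further problem. The obstacle is that learning continues after an inconclusive finding, so the agent can interleave shirking and misreporting in many ways.

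I study both problems in the standard exponential-bandit model, in which only a good project can succeed. The evidence is any combination of a Brownian signal and finitely many kinds of recurring good news. Mechanisms may use communication, randomization and arbitrary nonnegative payments.

Theorem 1 solves the problem with contractible findings, at every discount rate. If the prior odds against the project are $x_0$ and a planner would stop at odds $x^{FB}$, the optimal contract stops at
$$x^*=\sqrt{x_0\,x^{FB}},$$
whatever the evidence looks like.

Theorem 2 is the main result. With private findings and no discounting, a fixed prize is optimal and earns as much as the best contract with contractible findings. The principal thus gains nothing from reports, or even from observing all of the evidence. With discounting, privacy is costless if and only if all findings are conclusive. At every discount rate, a fixed prize earns a fraction $\alpha\approx0.857$ of the optimum, and this constant is sharp.

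Theorem 3 allows several researchers with different kinds of evidence. Without discounting, a relay of fixed prizes is optimal. No contest, disclosure policy or cross-checking of reports does better.

All three theorems rest on one family of deviations. The agent waits until his belief reaches a new low, shirks until the evidence appears to reach a slightly lower one, and then resumes work. A suitable mixture of these deviations scales down the probability of every successful history by the same factor. Making pay depend on the history therefore cannot help to deter it. This yields a lower bound on the agent's rent that involves no transfers.

**Literature review.** The closest paper is Li (2026), from which I take the question and the comparison of contractible with private findings. Li works in discrete time and allows success in the bad state, which I do not. Li also shows that privacy is costless when success and the finding are both conclusive. The "if" direction of Theorem 2(ii) is the continuous-time version of that result.

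The rent from covertly preserved optimism is studied by Bergemann and Hege (1998), Hörner and Samuelson (2013), Halac, Kartik and Liu (2016) and, with several agents, Moroni (2022). Without interim evidence, stopping after a fixed fraction of the efficient amount of work is familiar from this literature, notably from Moroni. Halac, Kartik and Liu (2017) compare contests. Green and Taylor (2016) study privately observed progress without learning. Gerardi and Maestri (2012) and Li and Libgober (2023) pay an agent for information that is later checked against the state. Prat and Jovanovic (2014) and DeMarzo and Sannikov (2017) treat Gaussian learning through local incentive constraints. The constraints used here are not local in time.

The single-person stopping problem is known (Bolton and Harris 1999; Keller and Rady 2010; Cohen and Solan 2013). The lowest past belief also matters in McClellan (2022), who designs approval rules without transfers. The first term of my bonus formula adapts the prevailing charge of Weber (1992). Kruse and Strack (2015) implement cutoff rules without reports when stopping is observable.

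## 2 Model

**Environment.** Time is continuous. The principal (she) and the agent (he) are risk neutral and discount at rate $r\ge0$. The state is $H$ or $L$, with common prior odds $x_0=\Pr(L)/\Pr(H)\in(0,\infty)$. The agent privately chooses effort $a_t\in\{0,1\}$ at flow cost $ca_t$, where $c>0$. He is *productive* when he works and the state is $H$.

**Success.** Success arrives at rate $\lambda>0$ while the agent is productive, and never otherwise. It is public, gives the principal $\pi>c/\lambda$, and ends the project.

**Findings.** The agent observes a Brownian motion $Y$ whose drift is $\sigma\ge0$ while he is productive and zero otherwise. He also observes counting processes $N^1,\dots,N^J$. Process $N^k$ has rate $q_k>0$ while he is productive and rate $\rho_kq_k$ otherwise, where $0\le\rho_k<1$. The sources of noise are independent. A shirker thus sees what a worker on a bad project sees. Findings are *conclusive* if $\sigma=0$ and every $\rho_k=0$.

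**Beliefs.** Treat success as a process $N^0$ with $q_0=\lambda$ and $\rho_0=0$, and let $\nu=\sum_{k\ge0}(1-\rho_k)q_k$. Under effort $a$, the likelihood ratio of $L$ to $H$ is
$$\xi^a_t=\exp\Big(\int_0^ta_s\big[(\nu+\tfrac12\sigma^2)\,ds-\sigma\,dY_s\big]\Big)\prod_{k\ge0}\rho_k^{\int_0^ta_s\,dN^k_s},\tag{1}$$
with $0^0=1$. The odds against the project are $x_t=x_0\xi^a_t$. They never jump up. Their *record* is $m_t=\sup_{s\le t}x_s$.

**Contracts.** The principal commits to a mechanism. It may exchange arbitrary messages with the agent, randomize, and make nonnegative payments that depend on everything she observes. She observes the findings if they are *contractible*, and does not if they are *private*. I require only that play be well defined: each strategy of the agent determines messages and effort as measurable, non-anticipating functions of the history, including all random draws.

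A mechanism and a strategy produce an *outcome* $(a,T)$. Here $a$ is a predictable effort rule that vanishes after success, and $T\ge0$ is the present value of all payments, a function of the whole history. The outcome is *feasible* if the strategy is a best response. I ignore outcomes with infinite expected payments.

**Payoffs.** Write $E^a$, or simply $E$, for expectation in state $H$. Write $E_L$ for expectation in state $L$, where effort does not affect the law of the findings. I divide all payoffs by $\Pr(H)$. With $G=T-c\int_0^\infty e^{-rt}a_t\,dt$, the agent's payoff and total surplus are
$$U_A=E[G]+x_0E_L[G],\qquad S(a)=E^a\int_0^\infty e^{-rt}a_t(\lambda\pi-c-cx_t)\,dt .$$
The principal receives $S(a)-U_A$. Let $\Pi^{CF}$ and $\Pi^{PF}$ be her supremum over feasible outcomes with contractible and with private findings. She can always ignore findings, so $\Pi^{PF}\le\Pi^{CF}$.

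### 2.1 Which Constraints Matter?

Take two levels $x_0\le u<v$. The agent can shirk from the time the odds first reach $u$ until they first reach $v$, computing the odds and sending messages as if he had worked. This deviation is available whether or not findings are contractible. Together with the option to quit, it implies the following bound.

**Lemma 1 (Record bound).** *With contractible or private findings, every feasible outcome satisfies*
$$U_A\ \ge\ R(a):=c\,E_L\int_0^\infty e^{-rt}a_t\,(m_t-x_0)\,dt .$$

*Proof.* See Appendix B.1.

### 2.2 First-Best Schedule

Define the convex function
$$\psi(p)=\nu p+\tfrac12\sigma^2p(p+1)+\sum_{k:\rho_k>0}\rho_kq_k(\rho_k^{\,p}-1).$$
Its slope at zero,
$$D=\psi'(0)=\tfrac12\sigma^2+\sum_{k\ge0}q_k(1-\rho_k+\rho_k\ln\rho_k)>0,$$
is the Kullback–Leibler rate at which work exposes a bad project. Let $\gamma\ge0$ solve $\psi(\gamma)=r$. Set $\kappa=c\gamma/r$ if $r>0$ and $\kappa=c/D$ if $r=0$. Define
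$$g_z=\frac{(r+\lambda)\kappa z}{\gamma+1},\qquad B(z)=\frac{c+g_z}{\lambda}.$$

A *fixed prize* pays a given amount upon success, whenever it occurs, and nothing else. The *cutoff rule* $z$ works without pause until success or until the odds are at least $z$.

**Lemma 2.** *The cutoff rule $z$ is a best response to the fixed prize $B(z)$.*

*Proof.* This is standard. Appendix B.2 proves it in the form used later.

The planner is an agent whose prize is $\pi$, so the efficient cutoff $x^{FB}$ solves $B(x^{FB})=\pi$. I assume $x_0<x^{FB}$, since otherwise no positive surplus is available.

## 3 Contractible Findings

Let $a^*$ be the cutoff rule $x^*=\sqrt{x_0x^{FB}}$, and let
$$\Pi^*=\kappa\int_{x_0}^{x^*}\Big(\frac{x_0x^{FB}}{u^2}-1\Big)\Big(\frac{x_0}{u}\Big)^{\gamma}du .\tag{2}$$
In the next statement, $x_t$ and $m_t$ are computed from the public findings as if the agent had always worked.

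**Theorem 1.** *With contractible findings, $\Pi^{CF}=\Pi^*$. An optimal contract induces $a^*$ and pays only for success. If $r=0$, it is the fixed prize $B(x^*)$. If $r>0$, it ends when $x_t$ reaches $x^*$, and a success at an earlier date $t$ earns*
$$B(m_t)+\frac{\beta\kappa}{\lambda}\int_{m_t}^{x^*}\Big(\frac{x_{t-}}u\Big)^\gamma du,\qquad\text{where }\beta=r-\psi(\gamma-1)>0.\tag{3}$$

*Proof.* See Appendix B.3.

The first term of (3) is the smallest fixed prize that would have kept the agent working so far. The second delivers his rent, in a form that gives him no reason to manipulate the public belief by shirking.

The cutoff comes from a comparison at the margin. Up to a common factor, raising the cutoff at $u$ adds $x_0(x^{FB}/u-1)$ to surplus and $u-x_0$ to the rent. The two are equal when $u^2=x_0x^{FB}$.

## 4 Private Findings

### 4.1 Illustrative Example

Let $r=0$, $c=\lambda=x_0=1$ and $\pi=5$.

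| Findings | $D$ | $x^{FB}$ | $x^*$ | Prize $B(x^*)$ | $\Pi^*$ |
|---|---|---|---|---|---|
| None | 1 | 4 | 2 | 3 | 1 |
| Conclusive, at rate 3 | 4 | 16 | 4 | 2 | 9/4 |
| Brownian, $\sigma^2=6$ | 4 | 16 | 4 | 2 | 9/4 |
| Brownian, $\sigma^2=30$ | 16 | 64 | 8 | 3/2 | 49/16 |

In the second row, an obedient agent has two possible beliefs at each date. In the third he has a continuum of them, and he can report any path. The optimal contract is nevertheless the same, because the two technologies expose a bad project equally fast.

### 4.2 Main Result

Let $\bar s(\ell)=1-\ell/(e^\ell-1)$ be the mean of a unit exponential variable conditioned to lie below $\ell$. Define
$$\alpha=\min_{\ell>0}\ \frac{1-e^{-2\bar s(\ell)}}{1-e^{-\ell}}\approx0.857 .\tag{4}$$

**Theorem 2.** *Suppose findings are private.*

*(i) If $r=0$, the fixed prize*
$$b^*=\frac c\lambda+\sqrt{\Big(\pi-\frac c\lambda\Big)\frac{cx_0}{D}}$$
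*is optimal among all mechanisms, and*
$$\Pi^{PF}=\Pi^{CF}=\Big(\sqrt{\pi-c/\lambda}-\sqrt{cx_0/D}\Big)^2 .$$

*(ii) If $r>0$, then $\Pi^{PF}=\Pi^{CF}$ if and only if findings are conclusive.*

*(iii) For every $r\ge0$, some fixed prize earns at least $\alpha\,\Pi^{CF}$. No larger constant is valid, even as a fraction of $\Pi^{PF}$.*

*Proof.* See Appendix C.

To set the prize in part (i), the principal needs to know only one feature of the evidence, the number $D$. A higher $D$ lowers the prize and raises her payoff. On a bad project, the agent works in expectation exactly half as long as the planner would.

### 4.3 Proof Sketch and Mechanism

Consider state $H$. Let $\tau_u$ be the time at which the odds first reach $u$. Shirking from $\tau_u$ to $\tau_v$ multiplies the probability of each history by
$$1+\frac{x_{\tau_v}-x_{\tau_u}}{u}.$$
Divide the range of odds into small intervals, and let the agent skip the interval starting at $u$ with probability proportional to $u$. The changes in probability then telescope. A history that succeeds within this range starts at odds $x_0$ and ends at odds zero, so all such histories lose the same fraction of their probability. Deterring the mixture therefore depends on the expected reward for success, and not on how it is spread over these histories. The effort saved at record $u$ carries weight $u$, which explains the term $m_t$ in Lemma 1.

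Without discounting, an agent facing a fixed prize loses nothing by waiting, and skipping a small interval moves his stopping point only slightly from its optimum. All these constraints then bind to first order, and the prize attains the bound.

With discounting, waiting is costly. If findings are private and inconclusive, the shirker can shorten the wait by fabricating unusually discouraging evidence. This is why privacy matters in part (ii). If findings are conclusive, a bad project produces only silence, and nothing more discouraging can be fabricated.

## 5 Discussion and Extensions

### 5.1 Competing Researchers

Let $r=0$, and let $n$ agents work on the same project. They share $c$ and $\lambda$. Each has his own technology of findings, with divergence rate $D_i$ and $\kappa_i=c/D_i$, and noise is independent across agents. The first success ends the project, and its author is observed. A mechanism may now also pass information between agents and pay each on the basis of everyone's messages. An outcome is feasible if it arises in a Nash equilibrium.

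In a *relay*, the agents hold the project in turn. The holder receives a fixed prize if he succeeds. He may resign at any time, and the next agent's turn then begins. Nothing else is paid.

**Theorem 3.** *With private or contractible findings, the principal's optimal payoff is*
$$\max_{u_1,\dots,u_n\ge1}\ \Big(\pi-\frac c\lambda\Big)\Big(1-\frac1{u_1\cdots u_n}\Big)-x_0\sum_{i=1}^n\kappa_i(u_i-1).\tag{5}$$
*Given a maximizer, it is attained by the relay in which agent $i$ has the prize $c/\lambda+\kappa_ix_0u_1\cdots u_i$. Agents with $u_i=1$ are skipped.*

*Proof.* See Appendix D.

The agents may be taken in any order. If they are identical, then $u_i^{\,n+1}=x^{FB}/x_0$, so expected work on a bad project is the fraction $n/(n+1)$ of the efficient amount. Their findings are correlated through the state, but comparing reports does not help. The mixture in Section 4.3 still scales down successful histories uniformly when those histories include the other agents' findings.

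### 5.2 Discussion of Assumptions

The arguments use two restrictions on the technology. Success is impossible in state $L$, so shirking reproduces that state exactly. Bad news arrives gradually, so the odds hit each new record without overshooting it. I make no claim when either restriction fails. Theorem 3 also uses the common expected cost $c/\lambda$ of completing a good project.

With private findings, it is immaterial that a shirker sees noise rather than nothing, since he could generate the noise himself. With contractible findings, this is a substantive assumption.

## 6 Conclusion

For patient parties, a fixed prize solves the problem of contracting with a researcher who learns privately and gradually, and a relay of prizes solves it for a group. With discounting, the single-agent problem is solved here when findings are contractible or conclusive. When they are private and inconclusive, I have not found the optimal mechanism. Its payoff is strictly below $\Pi^*$, and a fixed prize secures at least $\alpha\Pi^*$.

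## A Preliminaries

All processes live on the canonical path space, enlarged by the random draws. Write $P^a$ and $P_L$ for the laws in the two states. For $z>0$, define
$$C_z(y)=\kappa\int_{\min(y,z)}^z\Big(\frac yu\Big)^\gamma\frac{du}u,\qquad\Phi_z(y)=\int_y^\infty C_z(u)\,du .$$
Thus $C_z(y)=\frac cr\big(1-(y/z)^\gamma\big)^+$ if $r>0$, and $C_z(y)=\kappa\ln^+(z/y)$ if $r=0$. In both cases $\Phi_z(0)=g_z/(r+\lambda)$.

The following facts use Girsanov's theorem and the fact that a semimartingale with constant characteristics is a Lévy process (Jacod and Shiryaev 2003, Chapters II and III).

**(Fact 1) Densities.** If $a'\le a$, the density of $P^{a'}$ with respect to $P^a$ on histories up to $t$ is $\xi_t^{a-a'}$. In particular, that of $P_L$ is $\xi^a_t$.

**(Fact 2) Work time.** Under $P_L$, join the stretches of findings during which $a=1$. If total work is finite, continue with an independent copy. The result has the same law as the original findings. Let $X_s$ be the odds after $s$ units of work, and $M_s$ their record. Then $\ln X$ is a Lévy process with mean drift $D$, no upward jumps, and $E_L[(X_s/x_0)^p]=e^{s\psi(p)}$.

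Let $\delta_s$ be the discount factor at the date when cumulative work passes $s$, with $\delta_s=0$ if it never does. For $f\ge0$,
$$0\le\delta_s\le e^{-rs},\qquad E_L\int_0^\infty e^{-rt}a_tf(m_t)\,dt=E_L\int_0^\infty\delta_sf(M_s)\,ds .$$
The cutoff rule $z$ has $\delta_s=e^{-rs}\mathbf 1\{M_s<z\}$.

By optional stopping, the time $s_u$ at which $X$ hits $u\ge x_0$ satisfies $E_Ls_u=\ln(u/x_0)/D$ and $E_Le^{-\psi(p)s_u}=(x_0/u)^p$ for $p\ge0$. The expected discounted cost of reaching $u$ without pause in state $L$ is therefore $C_u(x_0)$. Hence, under the cutoff rule $z\ge x_0$,
$$c\,E_L\int_0^\infty e^{-rt}a_tf(m_t)\,dt=\kappa\int_{x_0}^zf(u)\Big(\frac{x_0}u\Big)^\gamma\frac{du}u .\tag{6}$$
By Fact 1, the discounted probability of reaching $z$ in state $H$ is $(x_0/z)^{\gamma+1}$. So, under the same rule,
$$E\int_0^\infty e^{-rt}a_t\,dt=\frac{1-(x_0/z)^{\gamma+1}}{r+\lambda}.\tag{7}$$

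**(Fact 3) Generators.** Odds that are updated as if the agent worked have generator $\mathcal H$ when he is productive, with killing at success, and $\mathcal L$ when he is not:
$$\mathcal HF(v)=\nu vF'+\tfrac12\sigma^2v^2F''+\sum_{k\ge1}q_k[F(\rho_kv)-F(v)]-\lambda F,$$
$$\mathcal LF(v)=(\nu+\sigma^2)vF'+\tfrac12\sigma^2v^2F''+\sum_{k:\rho_k>0}\rho_kq_k[F(\rho_kv)-F(v)].$$
Direct computation gives $(\mathcal HF)'=\mathcal L(F')$, $\mathcal H(vF)=v\,\mathcal LF$, $\mathcal H1=-\lambda$ and $\mathcal L\ln v=D$. For $p>0$, it gives $\mathcal Lv^p=\psi(p)v^p$ and $\mathcal Hv^p=\psi(p-1)v^p$. Because jumps are downward and $C_z\ge0$,
$$c+(\mathcal L-r)C_z=0\ \text{ on }(0,z),\qquad c+(\mathcal L-r)C_z\ge0\ \text{ on }(z,\infty).\tag{8}$$

## B Proofs for Sections 2 and 3

### B.1 Proof of Lemma 1

Fix a feasible outcome and write $\xi=\xi^a$. For $u\ge x_0$, let $\tau_u=\inf\{t:x_t\ge u\}$. If $\tau_u<\infty$, then $\xi_{\tau_u}=u/x_0$. Otherwise $\xi_{\tau_u}$ denotes the almost sure limit of this nonnegative $P^a$-martingale. Let
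$$K_{u,v}=c\int_{\tau_u}^{\tau_v}e^{-rt}a_t\,dt,\qquad K_u=c\int_{\tau_u}^\infty e^{-rt}a_t\,dt .$$
Expected cost in state $H$ is at most $c/\lambda$. It is finite in state $L$ too, since never working yields at least zero. So $G$ is integrable in both states.

I prove a stronger statement, which Appendix C uses. For every $v\ge x_0$ and every bounded $\eta\ge0$ that the agent knows at $\tau_v$,
$$E\big[\eta\,\xi_{\tau_v}(T-K_v)\big]\ \ge\ c\,E_L\Big[\eta\int_{\tau_v}^\infty e^{-rt}a_tm_t\,dt\Big].\tag{9}$$
At $v=x_0$ and $\eta=1$, the left side is $E[G]$. Adding $x_0E_L[G]\ge-x_0E_L[K_{x_0}]$ gives the lemma.

Scale $\eta$ so that $\eta\le1$. The agent carries out each deviation below with probability $\eta$. He keeps running his original strategy on what he observes and sends the messages it prescribes. Thus $T$, $a$ and $\xi$ remain the same functions of the history. Only its law and his cost change.

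*Step 1: shirking between two records.* Let $v\le u<u'$, and let the agent shirk on $(\tau_u,\tau_{u'}]$. He saves $K_{u,u'}$. The law in state $L$ is unchanged. By Fact 1, the density process in state $H$ is $1+\frac{x_0}u(\xi_{t\wedge\tau_{u'}}-\xi_{t\wedge\tau_u})$. It is bounded, so its limit $\Lambda$ is the density on complete histories. The deviation is unprofitable only if
$$E[\eta(\Lambda-1)G]+E[\eta\Lambda K_{u,u'}]+x_0E_L[\eta K_{u,u'}]\le0 .$$
Multiply by $u/x_0$. Since $K_{u,u'}=0$ when $\tau_u=\infty$,
$$E\big[\eta(\xi_{\tau_{u'}}-\xi_{\tau_u})G\big]+E\big[\eta\,\xi_{\tau_{u'}}K_{u,u'}\big]+u\,E_L[\eta K_{u,u'}]\le0 .\tag{10}$$

*Step 2: summation.* Let $u_j=v(1+\varepsilon)^j$ and $z=u_I$. Sum (10) over consecutive pairs. By optional sampling, $\xi_{\tau_{u'}}$ may be replaced by $\xi_{\tau_z}$ in the second term. The first terms telescope to $E[\eta(\xi_{\tau_z}-\xi_{\tau_v})G]$. Here $G$ may be replaced by $T-K_v$, because the difference is known at $\tau_v$. Rearranging,
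$$E\big[\eta\,\xi_{\tau_v}(T-K_v)\big]\ \ge\ E\big[\eta\,\xi_{\tau_z}(T-K_z)\big]+\sum_{j<I}u_jE_L[\eta K_{u_j,u_{j+1}}].\tag{11}$$

*Step 3: quitting.* Suppose the agent shirks forever after $\tau_z$. This cannot hurt him in state $L$, so it cannot help him in state $H$. On $\{\tau_z<\infty\}$, it replaces $T-K_z$ by a nonnegative amount. Hence $E[\eta(T-K_z)\mathbf 1\{\tau_z<\infty\}]\ge0$. On this event $\xi_{\tau_z}$ is constant, and off it $T-K_z=T\ge0$. The first term on the right of (11) is therefore nonnegative.

Finally, $u_j\ge m_t/(1+\varepsilon)$ on $(\tau_{u_j},\tau_{u_{j+1}}]$. Letting $I\to\infty$ and then $\varepsilon\to0$ gives (9). $\square$

### B.2 Proof of Lemma 2

Let $f(y)=g_z-cy+(\mathcal H-r)\Phi_z(y)$. Then $f(0)=f(0+)=0$. By Fact 3, $f'=-[c+(\mathcal L-r)C_z]$ away from $z$. At $z$, $\Phi_z'$ is continuous and $\Phi_z''$ jumps down. So (8) gives
$$g_z-cy+(\mathcal H-r)\Phi_z(y)\le0,\quad\text{with equality for }y<z.\tag{12}$$

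The derivative of $\Phi_z$ is locally Lipschitz on $(0,\infty)$, so Itô's formula applies to $e^{-rt}\Phi_z(x_t)$, set to zero after success. While the agent shirks, its drift is $-re^{-rt}\Phi_z\le0$. While he works, (12) applies. Localization and monotone convergence give, for every effort rule,
$$E^a\int_0^\infty e^{-rt}a_t(g_z-cx_t)\,dt\ \le\ \Phi_z(x_0).\tag{13}$$
By Fact 1, the left side is the agent's payoff under the prize $B(z)$. The cutoff rule attains equality, because $\Phi_z$ is bounded, $\Phi_z(z)=0$, and the agent is still working at $t$ with probability at most $e^{-\lambda t}$. $\square$

### B.3 Proof of Theorem 1

*Step 1: the upper bound.* By Lemma 1, the principal receives at most $S(a)-R(a)$. The definition of $x^*$ gives $\lambda\pi-c=(x^*/x_0)g_{x^*}$. By Facts 1 and 2,
$$S(a)-R(a)=\frac{x^*}{x_0}\,E\int_0^\infty e^{-rt}a_t(g_{x^*}-cx_t)\,dt-c\,E_L\int_0^\infty\delta_s(M_s-x^*)\,ds .$$
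By (13), $a^*$ maximizes the first term. Let $\delta^*_s=e^{-rs}\mathbf 1\{M_s<x^*\}$. Then $(\delta_s-\delta_s^*)(M_s-x^*)\ge0$, so
$$S(a)-R(a)\ \le\ S(a^*)-R(a^*)-c\,E_L\int_0^\infty|\delta_s-\delta^*_s|\,|M_s-x^*|\,ds .\tag{14}$$
Formulas (6) and (7) give $S(a^*)-R(a^*)=\Pi^*$ and
$$R(a^*)=\kappa\int_{x_0}^{x^*}\Big(\frac{x_0}u\Big)^\gamma du-x_0C_{x^*}(x_0).\tag{15}$$
It remains to show that the stated contract induces $a^*$ and gives the agent $R(a^*)$. If $r=0$, this follows from Lemma 2, since $\Phi_{x^*}(x_0)=\kappa[x^*-x_0-x_0\ln(x^*/x_0)]=R(a^*)$.

Let $r>0$ from now on. The constant $\beta$ is positive, because $\psi$ is strictly increasing on $[0,\infty)$ and, by convexity and $\psi(-1)\le-\lambda$, nonpositive on $[-1,0]$. So (3) is nonnegative.

*Step 2: a candidate value function.* Under an arbitrary effort rule $a$, the agent's private odds $y_t=x_0\xi^a_t$ may differ from the public odds $x_t$. While he works, both are multiplied by the same factor. While he shirks, $y$ is fixed and $x$ moves according to $\mathcal L$. Until the contract ends, his flow payoff under $P^a$ is $a_t[g(x_t,m_t)-cy_t]$, where
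$$g(x,m)=g_m+\beta\kappa\int_m^{x^*}(x/u)^\gamma du .$$
Later work is unpaid. For $0\le x\le m\le x^*$, define $V(y,x,m)=\int_y^\infty Z(u,x,m)\,du$, where
$$Z(u,x,m)=\begin{cases}\dfrac cr\Big[1-\Big(\dfrac x{x^*}\Big)^\gamma-\dfrac{(u^\gamma-x^\gamma)^+}{m^\gamma}\Big],&u\le m,\\[2ex](x/u)^\gamma\,C_{x^*}(u),&u\ge m.\end{cases}$$
The function $Z$ is continuous and nonnegative, and $V$ is bounded. For $u\ge x$,
$$Z(u,x,m)=(1-w)\,C_m(u)+w\,C_{x^*}(u),\qquad w=(x/u)^\gamma .\tag{16}$$
For $y\le m$, integration gives
$$V=\frac{\kappa m}{\gamma+1}+\kappa\int_m^{x^*}\Big(\frac xu\Big)^\gamma du-\frac cr\,y+\Gamma,\tag{17}$$
where
$$\Gamma=\frac cr\Big[y\Big(\frac x{x^*}\Big)^\gamma-\frac1{m^\gamma}\int_0^y(u^\gamma-x^\gamma)^+du\Big]-\frac{\kappa\,x^{\gamma+1}}{(\gamma+1)m^\gamma}.$$
By (15), $V(x_0,x_0,x_0)=R(a^*)$. Also, $V=0$ when $x=m=x^*$. Since $\partial_mZ$ vanishes unless $x<u<m$, we have $\partial_mV=0$ when $x=m$.

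*Step 3: shirking.* For each $u$, $Z$ is a nonnegative concave function of $x^\gamma$. So $V(y,x,m)=\varphi(x^\gamma)$ for a nonnegative concave $\varphi$. With $\mathcal L$ acting on $x$, concavity gives
$$\mathcal LV\le\varphi'(x^\gamma)\,\mathcal Lx^\gamma=r\,x^\gamma\varphi'(x^\gamma)\le rV\tag{18}$$
wherever $V$ is twice differentiable.

*Step 4: working.* Fix $0<x<m<x^*$. Let $\mathcal H$ act on the function $s\mapsto V(sy,sx,m)$ at $s=1$, and set
$$\Delta(y)=g(x,m)-cy+(\mathcal H-r)V .$$
The four terms of (17) are homogeneous in $(y,x)$ of degrees $0$, $\gamma$, $1$ and $\gamma+1$. By Fact 3, $\mathcal H-r$ multiplies them by $-(r+\lambda)$, $-\beta$, $-r$ and $0$. Hence $\Delta=0$ for $y<m$. The same holds in the state $y=x=0$ that follows a conclusive finding.

Now let $y>m$ and $y\ne x^*$. We have $\partial_y[V(sy,sx,m)]=-sZ(sy,sx,m)$, and the weight $w$ in (16) does not vary with $s$. The identity $\mathcal H(sF)=s\mathcal LF$ and (8) give
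$$\Delta'(y)=-(1-w)\big[c+(\mathcal L-r)C_m(y)\big]-w\big[c+(\mathcal L-r)C_{x^*}(y)\big]\le0 .$$
At $y=m$ and $y=x^*$, the only discontinuous term of $\Delta$ is $\frac12\sigma^2y^2V_{yy}=-\frac12\sigma^2y^2Z_u$. It can only jump down, because the kinks of $C_m$ and $C_{x^*}$ are convex. Thus $\Delta\le0$ wherever it is defined.

*Step 5: verification.* For $x,y>0$, $V$ is continuously differentiable. Its second derivatives in $(y,x)$ are locally bounded, and continuous unless $y\in\{x,m,x^*\}$. Let $V^\varepsilon(y,x,m)$ be the average of $V(\theta y,x,m)$ over $\theta$ uniform on $[1-\varepsilon,1+\varepsilon]$. By dominated convergence, $V^\varepsilon$ is twice continuously differentiable in $(y,x)$.

Scaling $y$ commutes with both generators, and $\theta$ has mean one. So $V^\varepsilon$ satisfies (18) and $\Delta\le0$ everywhere, by continuity at the boundary. It also satisfies $\partial_mV^\varepsilon=0$ at $x=m$.

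The record is continuous and rises only when $x=m$. Applying Itô's formula as in Appendix B.2 therefore bounds the payoff of every effort rule by $V^\varepsilon(x_0,x_0,x_0)$, which tends to $R(a^*)$ as $\varepsilon\to0$.

Under $a^*$, we have $y=x\le m$. On this set (17) is smooth and $\Delta=0$. Since $V$ vanishes at termination, Itô's formula shows that the payoff is exactly $V(x_0,x_0,x_0)=R(a^*)$. So $a^*$ is a best response. $\square$

## C Proof of Theorem 2

*Step 1: part (i).* At $r=0$, the contract of Theorem 1 does not use the findings, so it remains feasible when they are private. Substituting $x^{FB}=(\pi-c/\lambda)/\kappa$ in $B(x^*)$ and (2) gives the formulas.

*Step 2: part (ii) with conclusive findings.* Let $\hat x_t=x_0e^{\nu t}$, and let $t^*$ solve $\hat x_{t^*}=x^*$. For $t\le t^*$, define
$$F(t)=c\int_t^{t^*}e^{-r(s-t)}\hat x_s\,ds,\qquad W(t,y)=c\int_t^{t^*}e^{-r(s-t)}(\hat x_s-y)\,ds .$$
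Post the bonus $F(t)+c(1+\hat x_t)/\lambda$ up to $t^*$, and $c/\lambda$ afterward.

After $t^*$, the flow payoff from work is $-cy\le0$, and it is zero for an agent with a finding. Before $t^*$, the agent's odds satisfy $y\le\hat x_t$ under every effort rule. The drift of $W$ net of discounting, plus the flow payoff, equals $c(y-\hat x_t)\le0$ while he shirks. Since $\mathcal HW=-\lambda F$, it equals zero while he works. Hence $a^*$ is a best response, with payoff $W(0,x_0)=R(a^*)$. The principal receives $\Pi^*$.

*Step 3: a second rent bound.* Suppose $r>0$ and findings are not conclusive, so that $\psi$ is strictly convex. Fix $v\in(x_0,x^*)$ and a feasible outcome.

Let the agent shirk until $\tau_v$ while running his strategy on simulated findings. When the strategy calls for work, he gives $Y$ the drift $-\sigma$ and $N^k$ the rate $\rho_k^2q_k$. At other times he uses the state-$L$ law. After $\tau_v$, he follows the strategy on the true increments.

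Relative to simply shirking until $\tau_v$, the history fed to the strategy has, in both states, the density
$$\eta=\xi_{\tau_v}\exp\Big(-\psi(1)\int_0^{\tau_v}a_t\,dt\Big)\le\frac v{x_0}.$$
The deviation is thus worth at least $E[\eta\,\xi_{\tau_v}(T-K_v)]-x_0E_L[\eta K_v]$. By (9) and Fact 2,
$$U_A\ \ge\ \tilde R(a):=c\,E_L\Big[\frac v{x_0}\,e^{-\psi(1)s_v}\int_{s_v}^\infty\delta_s(M_s-x_0)\,ds\Big].$$

Let $\gamma'>0$ solve $\psi(\gamma'+1)=r+\psi(1)$. Strict convexity gives $\psi(\gamma+1)>\psi(\gamma)+\psi(1)$, so $\gamma'<\gamma$. By Fact 2 and the strong Markov property,
$$\tilde R(a^*)=\Big(\frac v{x_0}\Big)^{\gamma-\gamma'}\kappa\int_v^{x^*}(u-x_0)\Big(\frac{x_0}u\Big)^\gamma\frac{du}u .$$
At $v=x_0$ this equals $R(a^*)$, and its derivative in $v$ is $(\gamma-\gamma')R(a^*)/x_0>0$. Fix $v$ such that $\tilde R(a^*)>R(a^*)$.

*Step 4: part (ii) with inconclusive findings.* Suppose that feasible outcomes $(a^j,T^j)$ give the principal payoffs tending to $\Pi^*$. Lemma 1 and (14) imply
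$$U_A^j-R(a^j)\to0,\qquad E_L\int_0^\infty|\delta^j_s-\delta^*_s|\,|M_s-x^*|\,ds\to0 .$$

I claim that $E_L\int|\delta^j_s-\delta^*_s|M_s\,ds\to0$. On $\{|M_s-x^*|\ge\varepsilon\}$, $M_s$ is at most a constant times $|M_s-x^*|$, so this part of the integral vanishes in the limit. The rest is at most $(x^*+\varepsilon)E_L\int e^{-rs}\mathbf 1\{|M_s-x^*|<\varepsilon\}\,ds$, which is $O(\varepsilon)$ by (6). This proves the claim.

It follows that $R(a^j)\to R(a^*)$ and $\tilde R(a^j)\to\tilde R(a^*)$. So $U^j_A\to R(a^*)<\tilde R(a^*)$, contradicting $U^j_A\ge\tilde R(a^j)$. Hence $\Pi^{PF}<\Pi^*$.

*Step 5: the guarantee in part (iii).* Let $h=1/(\gamma+1)$, and define $\ell$ by $x^*=x_0e^{h\ell}$. Then $x^{FB}=x_0e^{2h\ell}$. By (7), the fixed prize with cutoff $x_0e^{hs}$ earns
$$\Pi(s)=\kappa hx_0\,(e^{2h\ell}-e^{hs})(1-e^{-s}).$$
A change of variable in (2), followed by Jensen's inequality, gives
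$$\Pi^*=\kappa hx_0\int_0^\ell(e^{2h\ell}-e^{2hs})e^{-s}\,ds\ \le\ \kappa hx_0\,\big(e^{2h\ell}-e^{2h\bar s(\ell)}\big)(1-e^{-\ell}).$$
Hence $\Pi(2\bar s(\ell))\ge\alpha\Pi^*$.

*Step 6: sharpness.* The ratio in (4) tends to $1$ as $\ell\to0$ and to $1-e^{-2}>0.86$ as $\ell\to\infty$. It is below $0.86$ at $\ell=3$. So it has an interior minimizer $\ell$. Since $\bar s'=(\ell-\bar s)/(e^\ell-1)$, the first-order condition there is
$$2\ell-2\bar s=e^{2\bar s}-1.\tag{19}$$

Take the model without findings, in which $\Pi^{PF}=\Pi^*$ and $\gamma=r/\lambda$. Let $r\to\infty$, adjusting $\pi$ to keep $\ell$ at this minimizer. All best responses to a fixed prize have the same discounted probability of success, because that probability is the derivative of the agent's value with respect to the prize. So the best fixed prize earns $\max_{0\le s\le2\ell}\Pi(s)$.

After division by $\kappa h^2x_0$, $\Pi^*$ tends to $(2\ell-2\bar s)(1-e^{-\ell})$, and $\Pi(s)$ tends uniformly to $(2\ell-s)(1-e^{-s})$. The last function is concave on $[0,2\ell]$, and by (19) it peaks at $s=2\bar s$. The ratio of the best fixed-prize payoff to $\Pi^{PF}$ therefore tends to $\alpha$. $\square$

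## D Proof of Theorem 3

*Step 1: each agent's rent.* Fix a feasible outcome. Let $\xi^i$ be the likelihood ratio (1) of agent $i$'s own observations, and let $m^i$ be the record of $x_0\xi^i$. The deviations in Appendix B.1 use only agent $i$'s information. They leave all messages, all payments and the others' efforts the same functions of the joint history. They also have the same densities as before. So (9) holds for each agent, and
$$E[G_i]\ge c\,E_L\int_0^\infty a^i_tm^i_t\,dt .$$

Define $u_i\ge1$ by $\ln u_i=D_iE_L\int_0^\infty a^i_t\,dt$. Apply Fact 2 to agent $i$, and let $\hat\delta_s=\mathbf 1\{M_s<x_0u_i\}$. Then $\delta$ and $\hat\delta$ have the same expected integral, and $(\delta_s-\hat\delta_s)(M_s-x_0u_i)\ge0$. By (6),
$$E[G_i]\ \ge\ c\,E_L\int_0^\infty\hat\delta_sM_s\,ds=\kappa_ix_0(u_i-1).$$

*Step 2: the probability of success.* This step is Wald's information inequality. The product $\Xi_t=\prod_i\xi^i_t$ is the density of the state-$L$ law with respect to the state-$H$ law $P$, and it vanishes after success. By Jensen's inequality,
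$$P(\text{no success by }t)\ \ge\ E_L[1/\Xi_t]\ \ge\ \exp\Big(-\sum_iD_iE_L\int_0^ta^i_s\,ds\Big)\ \ge\ \frac1{u_1\cdots u_n}.$$

Total expected effort cost in state $H$ is $(c/\lambda)P(\text{success})$, and payments in state $L$ are nonnegative. The principal therefore receives at most $(\pi-c/\lambda)P(\text{success})-\sum_iE[G_i]$, which is at most (5). The maximum in (5) exists, since the objective tends to $-\infty$ as any $u_i$ grows.

*Step 3: the relay is an equilibrium.* Take a maximizer, and set $z_0=x_0$ and $z_i=z_{i-1}u_i$. Agent $i$'s prize is $B(z_i)$, computed for his own technology. Prescribe that he work only during his turn, and resign when $\xi^i$ reaches $u_i$.

Suppose that the others comply and that agent $i$ uses any strategy. Work after he resigns is unpaid, so consider earlier dates. Let
$$w_t=\prod_{j<i}\frac{\xi^j_t}{u_j}\in[0,1],\qquad y_t=z_{i-1}\xi^i_t,$$
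where $\xi^i$ uses his actual effort. Given all observations, the odds against the project are $w_ty_t$.

During his turn $w_t=1$, and his flow payoff from work is $g_{z_i}-cy_t$. Before his turn it is $-c-cw_ty_t$. In both cases it is at most $w_t(g_{z_i}-cy_t)$.

In state $H$, $w$ is a bounded martingale that has zero covariation with agent $i$'s observations. Apply Itô's formula to $w_t\Phi_{z_i}(y_t)$, set to zero after success. By (12), his payoff is at most $w_0\Phi_{z_i}(z_{i-1})$.

If he complies, his turn arrives with probability $w_0=x_0/z_{i-1}$ in state $H$ and probability one in state $L$. By Lemma 2, he then earns exactly $w_0\Phi_{z_i}(z_{i-1})$. So compliance is a best response, whether or not findings are public.

*Step 4: the relay's payoff.* In state $H$, agent $i$ succeeds with probability $x_0/z_{i-1}-x_0/z_i$. The principal receives
$$\sum_i\Big(\frac{x_0}{z_{i-1}}-\frac{x_0}{z_i}\Big)\Big(\pi-\frac c\lambda-\kappa_iz_i\Big)=\Big(\pi-\frac c\lambda\Big)\Big(1-\frac{x_0}{z_n}\Big)-x_0\sum_i\kappa_i(u_i-1),$$
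which is (5). $\square$
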